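% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\hsize=5.5in
\vsize=7.5in
\topmatter
\title Entropy, Flux and Reversibility for One Dimensional Exclusion
Processes in Inhomogeneous Environments\endtitle
\rightheadtext{Entropy, Flux and Reversibility}
\abstract Chayes and Liggett determined the i.i.d. environments in which the
nearest neighbor exclusion process on the integers has a nonreversible
stationary distribution. We give a short proof of their theorem, of the two
criteria for deterministic environments that lie behind it, and of their
description of the extremal stationary distributions with zero flux.
Nonexistence follows from one entropy inequality. Existence follows from a
comparison of currents on the whole line.
\endabstract
\endtopmatter

\heading 1. Introduction\endheading

Particles that cannot pass one another on a line are easily held up by
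disorder, and it is natural to ask when they can sustain a steady current.
Chayes and Liggett (2007) answered this question for the exclusion process in
an i.i.d. environment. The purpose of this paper is to give a simpler proof of
their result.

An environment is a sequence $p_i\in(0,1)$, $i\in Z^1$, which need not be
bounded away from 0 or 1. Put $q_i=1-p_i$, and write $\eta_{i,j}$ for the
configuration $\eta\in\{0,1\}^{Z^1}$ with its values at $i$ and $j$ exchanged.
The generator of the process acts on local functions (those depending on
finitely many coordinates) by
$$\Cal Lf(\eta)=\sum_i\big\{p_i\eta(i)[1-\eta(i+1)]
+q_{i+1}[1-\eta(i)]\eta(i+1)\big\}[f(\eta_{i,i+1})-f(\eta)].$$
Let $\Cal I$ be the set of stationary distributions and $\Cal I_e$ its set of
extreme points. The flux of $\mu\in\Cal I$ is
$$\phi(\mu)=p_i\mu\{\eta(i)=1,\eta(i+1)=0\}
-q_{i+1}\mu\{\eta(i)=0,\eta(i+1)=1\}.\tag 1.1$$
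It does not depend on $i$, because $\int\Cal L\eta(i)\,d\mu=0$. In the
stationary process, the net number of jumps across a bond during $[0,1]$ has
mean $\phi(\mu)$ and changes sign under time reversal. So reversible
distributions have zero flux.

Define $\pi_0=1$, $\pi_{i+1}=\pi_ip_i/q_{i+1}$ and $\alpha_i=\pi_i/(1+\pi_i)$
for $i\in Z^1$. The product measure $\nu^c$ with densities $c\pi_i/(1+c\pi_i)$
is reversible for $0\leq c\leq\infty$, where $\nu^0$ and $\nu^\infty$ are the
pointmasses on the two constant configurations. There are further reversible
measures when
$$\sum_i\alpha_i(1-\alpha_i)<\infty.\tag 1.2$$
Let $\zeta(i)=1$ if $\alpha_i>\frac12$ and $\zeta(i)=0$ otherwise. Let $A_k$
consist of those $\eta$ that differ from $\zeta$ at finitely many sites and
satisfy $\sum_i[\eta(i)-\zeta(i)]=k$. Under (1.2), $\nu^1$ gives positive mass
to every point of $A_k$, and we put $\mu_k=\nu^1(\cdot\mid A_k)$ whenever
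$A_k\neq\emptyset$.

The first result contains Theorem 1 of Chayes and Liggett (2007), which is the
hardest step in their paper.

\proclaim{Theorem 1} Let $\mu\in\Cal I$ have zero flux.

(a) The measure $\mu$ is reversible.

(b) Suppose also that $\mu\in\Cal I_e$. If (1.2) fails, then $\mu=\nu^c$ for
some $c\in[0,\infty]$. If (1.2) holds, then $\mu$ is $\nu^0$, $\nu^\infty$ or
one of the $\mu_k$.
\endproclaim

The original proof, which is the only earlier one we know, takes a stationary
coupling of two extremal measures. It adapts several lemmas of Liggett (1976) to
show that the discrepancies change sign at most once, with separate arguments
when the rates degenerate. It then uses the flux to exclude a single sign change,
and finishes with the extremality theorem of Jung (2003). We use none of these
steps. Part (a) comes from the equation $\int\Cal Lf\,d\mu=0$, with $-f$ the
logarithm of the marginal of $\mu$ on an interval. The same computation gives
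the following bound.

\proclaim{Proposition 1} If $\mu\in\Cal I$ and $m<n$, then
$$(n-m)\phi(\mu)^2\leq\phi(\mu)\log\frac{\pi_n}{\pi_m}+2.$$
\endproclaim

Theorem 1(a) and Proposition 1 are proved in Section 2. The method is that of
Holley (1971) and of Holley and Stroock (1977), who treated stochastic Ising
models. In particular, we take from the latter paper the idea of bounding the
entropy production inside a box by terms at its boundary. For versions of the
method for conservative dynamics, see Georgii (1979) and Asselah (1998). That
entropy production equals flux times driving force is classical for finite
chains; see Schnakenberg (1976). What makes the method work here is that the
environment enters the estimate only through the product
$\phi(\mu)\log(\pi_n/\pi_m)$, and that the boundary terms can be bounded with no
lower bound on the rates.

Let $\lambda_-$ and $\lambda_+$ be the lower and upper limits of
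$(n-m)^{-1}\log(\pi_n/\pi_m)$ as $n-m\rightarrow\infty$, with no restriction on
the position of $[m,n]$. By Proposition 1, a positive flux is at most
$\lambda_-$ and a negative flux is at least $\lambda_+$. Theorem 1(a) therefore
has the following consequence.

\proclaim{Corollary 1} If $\lambda_-\leq0\leq\lambda_+$, then every
$\mu\in\Cal I$ is reversible. This is the case if, for each $\epsilon>0$, there
are arbitrarily long intervals on which $p_i\leq\frac12+\epsilon$ and arbitrarily
long intervals on which $p_i\geq\frac12-\epsilon$.
\endproclaim

For the second statement, take $\epsilon<\frac12$ and note that
$\pi_{i+1}/\pi_i$ is at most $(1+2\epsilon)/(1-2\epsilon)$ inside intervals of
the first kind, and at least the reciprocal of this inside those of the second
kind. That statement is Corollary 1 of Chayes and Liggett (2007). The first
statement is more general. It also gives Theorem 1.2 of Jung (2003), that
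nonreversible stationary distributions can exist only if $\pi_i$ tends to 0 in one
direction and to $\infty$ in the other, without the assumption made there that the
rates are bounded below.

To produce a nonzero flux, we compare two environments. Primes refer to the
second one.

\proclaim{Theorem 2} Suppose $p_i\geq p_i'$ for all $i$. Then for each
$\mu'\in\Cal I'$ there is a $\mu\in\Cal I$ with $\phi(\mu)\geq\phi'(\mu')$.
\endproclaim

When $p_i'\equiv\frac12+\epsilon$, the product measure of density $\frac12$ is
stationary, and its flux is $\epsilon/2$ by (1.1). This gives Corollary 2 of
Chayes and Liggett (2007), with the same constant:

\proclaim{Corollary 2} If $\inf_ip_i\geq\frac12+\epsilon$ with $\epsilon>0$, then
some $\mu\in\Cal I$ has $\phi(\mu)\geq\epsilon/2$, and hence is not reversible.
\endproclaim

Theorem 2 is proved in Section 3. The pathwise comparison used there is the
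familiar monotonicity of height functions, which Chayes and Liggett apply to
finite systems with reservoirs. They then need the theorem of Liggett (1977) on
the limit of the stationary distributions of such systems. The simplification
consists in making the comparison on $Z^1$, where a stationary distribution is
explicit and no limit theorem is needed.

The two corollaries yield the main theorem of Chayes and Liggett (2007).

\proclaim{Theorem 3} Let the $p_i$ be i.i.d.

(a) Suppose that $P(p_0\leq\frac12+\epsilon)$ and $P(p_0\geq\frac12-\epsilon)$ are
positive for all $\epsilon>0$. Then, in almost every environment, every
stationary distribution is reversible.

(b) Suppose instead that $P(p_0\geq\frac12+\epsilon)=1$ or
$P(p_0\leq\frac12-\epsilon)=1$ for some $\epsilon>0$. Then almost every
environment has a nonreversible stationary distribution.
\endproclaim

Indeed, in case (a), the independence of disjoint blocks shows that the intervals
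required in Corollary 1 exist a.s., for every length and every rational
$\epsilon>0$. Case (b) is Corollary 2, after a reflection of $Z^1$ if necessary.

Theorem 1(b) is not needed for Theorem 3, and is proved separately in Section 4.
Apart from the construction of the process, we use only the following basic facts
about it, all of which can be found in Liggett (1985).
\roster
\item"(i)" A probability measure $\mu$ is stationary if and only if
$\int\Cal Lf\,d\mu=0$ for all local $f$. It is reversible if and only if
$\int(g\Cal Lf-f\Cal Lg)\,d\mu=0$ for all local $f,g$ (Sections I.2 and II.5).
\item"(ii)" For any initial distribution, every weak limit point as
$t\rightarrow\infty$ of the averages $t^{-1}\int_0^tP(\eta_s\in\cdot)\,ds$ is
stationary (Section I.1).
\item"(iii)" If $p_i$ is constant, then the homogeneous product measures are
stationary (Section VIII.2).
\endroster

\heading 2. Conditions under which stationary distributions are
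reversible\endheading

This section contains the proofs of Theorem 1(a) and Proposition 1. Fix
$\mu\in\Cal I$ and write $\phi=\phi(\mu)$. For each $i$, define two measures by
$$\align a_i(G)&=p_i\,\mu\{\eta:\eta\in G,\ \eta(i)=1,\ \eta(i+1)=0\},\\
b_i(G)&=q_{i+1}\,\mu\{\eta:\eta_{i,i+1}\in G,\ \eta(i)=0,\ \eta(i+1)=1\}.
\endalign$$
Thus $a_i(G)$ is the mean rate of jumps from $i$ to $i+1$ that start in $G$, and
$b_i(G)$ is the mean rate of jumps from $i+1$ to $i$ that end in $G$. Both
measures live on $E_i=\{\eta(i)=1,\eta(i+1)=0\}$, and their total masses add up to
at most 1. The signed measure $J_i=a_i-b_i$ has total mass $\phi$. For local $f$
and $g$, the definition of $\Cal L$ gives
$$\int(g\Cal Lf-f\Cal Lg)\,d\mu=\sum_i\int\big[g(\eta)f(\eta_{i,i+1})
-f(\eta)g(\eta_{i,i+1})\big]\,dJ_i.\tag 2.1$$
So $\mu$ is reversible if all the $J_i$ vanish.

By a cylinder on $[m,n]$ we mean a set obtained by specifying all of
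$\eta(m),\dots,\eta(n)$. Put
$$\|J_i\|_{m,n}=\sum_C|J_i(C)|,$$
where the sum is over these cylinders. This quantity lies between $|\phi|$ and 1.
As $[m,n]$ increases to $Z^1$, it increases to a limit $\|J_i\|$, which is zero
only if $J_i=0$.

\proclaim{Lemma 1} For $m<n$,
$$\sum_{i=m}^{n-1}\|J_i\|_{m,n}^2\leq\phi\log\frac{\pi_n}{\pi_m}
+\|J_{m-1}\|^{1/2}+\|J_n\|^{1/2}.\tag 2.2$$
\endproclaim

\demo{Proof} Take $m-1\leq i\leq n$, and let $C$ be a cylinder on $[m,n]$ that
meets $E_i$. A jump from $i$ to $i+1$ takes $C\cap E_i$ into another cylinder on
$[m,n]$, which we call $C^i$. (The jump fills site $m$ if $i=m-1$, and empties site
$n$ if $i=n$.) For fixed $i$, no cylinder belongs to two of the pairs $\{C,C^i\}$.
Also,
$$a_i(C)\leq p_i\mu(C)\quad\text{and}\quad b_i(C)\leq q_{i+1}\mu(C^i),\tag 2.3$$
with equality in both if $m\leq i<n$.

If a cylinder $B$ has $\mu(B)=0$, then the mean rate of jumps out of $B$ is zero.
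Since $\int\Cal L1_B\,d\mu=0$, so is the mean rate of jumps into $B$. Hence
$a_i(C)=b_i(C)=0$ unless $\mu(C)$ and $\mu(C^i)$ are both positive, and we keep
only such $C$ in the sums below.

Let $f=-\log\mu(C)$ on each cylinder $C$ on $[m,n]$ of positive measure, and $f=0$
elsewhere. By stationarity and (2.1) with $g=1$,
$$\sum_{i=m-1}^nS_i=0,\quad\text{where}\quad
S_i=\sum_CJ_i(C)\log\frac{\mu(C)}{\mu(C^i)}.\tag 2.4$$

Suppose first that $m\leq i<n$. The equalities in (2.3) give
$$\aligned S_i&=\sum_C[a_i(C)-b_i(C)]\log\frac{a_i(C)}{b_i(C)}
-\phi\log\frac{\pi_{i+1}}{\pi_i}\\
&\geq\|J_i\|_{m,n}^2-\phi\log\frac{\pi_{i+1}}{\pi_i}.\endaligned\tag 2.5$$
Here we used $(a-b)\log(a/b)\geq(a-b)^2/(a+b)$, and then the Schwarz inequality
together with $\sum_C[a_i(C)+b_i(C)]\leq1$.

Now suppose that $i=m-1$ or $i=n$. Write $x=\mu(C)$, $y=\mu(C^i)$ and $J=J_i(C)$,
so that $-y\leq J\leq x$ by (2.3). If $J\geq0$, then since $\log t\leq\sqrt t$,
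$$J\log(y/x)\leq J\sqrt{y/x}\leq\sqrt{Jy}.$$
If $J<0$, the same argument with $x$ and $y$ exchanged gives the bound
$\sqrt{|J|x}$. By the Schwarz inequality again,
$$-S_i\leq\sum_C\sqrt{|J_i(C)|\,[\mu(C)+\mu(C^i)]}\leq\|J_i\|^{1/2}.\tag 2.6$$
Substituting (2.5) and (2.6) into (2.4) gives (2.2).
\enddemo

\demo{Proof of Theorem 1(a)} If $\phi=0$, the right side of (2.2) is at most 2.
Let $m\rightarrow-\infty$ and $n\rightarrow\infty$. By monotone convergence,
$\sum_i\|J_i\|^2\leq2$, so $\|J_i\|\rightarrow0$ as $|i|\rightarrow\infty$. But
then the right side of (2.2) tends to zero, and the same passage to the limit gives
$\sum_i\|J_i\|^2=0$. Thus every $J_i$ vanishes, and $\mu$ is reversible by (2.1).
\enddemo

\demo{Proof of Proposition 1} Use $|\phi|\leq\|J_i\|_{m,n}$ on the left of (2.2),
and $\|J_i\|\leq1$ on the right.
\enddemo

\heading 3. Conditions under which there is a stationary distribution with
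nonzero flux\endheading

Here we prove Theorem 2, and thereby complete the proof of Theorem 3.

\demo{Proof of Theorem 2} Start the two processes $\eta_t$ and $\eta_t'$ from the
same configuration, chosen according to $\mu'$. Give each site a rate one Poisson
clock, and each ring an independent uniform mark $U\in[0,1]$. When the clock at $i$
rings, a particle of $\eta$ at $i$ attempts a jump to the right if $U\leq p_i$, and
to the left otherwise. A particle of $\eta'$ at $i$ does the same, with $p_i'$ in
place of $p_i$.

Let $N_t(i)$ and $N_t'(i)$ be the net numbers of jumps from $i$ to $i+1$ by time
$t$ in the two processes, and put $D_t=N_t-N_t'$. Since particles are conserved,
$$\eta_t(i)-\eta_t'(i)=D_t(i-1)-D_t(i).\tag 3.1$$
We claim that $D_t\geq0$. A ring changes $D(i)$ by at most one, so consider a ring
just before which $D(i)=0$ and $D(i\pm1)\geq0$. At that moment, by (3.1),
$$\eta(i)\geq\eta'(i)\quad\text{and}\quad\eta(i+1)\leq\eta'(i+1).\tag 3.2$$
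Since $p_i\geq p_i'$, a jump from $i$ to $i+1$ in $\eta'$ is then accompanied by one
in $\eta$. Since $p_{i+1}\geq p_{i+1}'$, a jump from $i+1$ to $i$ in $\eta$ is
accompanied by one in $\eta'$. So $D(i)$ does not decrease, and the claim follows by
induction on the rings. The induction is legitimate because a.s. there are
infinitely many bonds in each direction at whose endpoints no clock rings by time
$t$. On these bonds $D$ remains zero, and between two of them there are only
finitely many rings.

Let $\overline\mu_t=t^{-1}\int_0^tP(\eta_s\in\cdot)\,ds$. The right side of (1.1),
evaluated at $\overline\mu_t$ with $i=0$, equals
$$\frac{EN_t(0)}t\geq\frac{EN_t'(0)}t=\phi'(\mu').$$
By compactness, $\overline\mu_t$ has a weak limit point $\mu$ as
$t\rightarrow\infty$. It is stationary by (ii), and $\phi(\mu)\geq\phi'(\mu')$.
\enddemo

\noindent{\bf Remark:} Theorem 2 of Chayes and Liggett (2007) states that the
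stationary flux on $[m,n]$, with entry at $m$ at rate $p_{m-1}$ and exit from $n$ at
rate $p_n$, increases with each $p_i$. We have not needed this, but the argument
above covers it. Hold site $m-1$ occupied and site $n+1$ empty in both processes.
Then (3.2) remains valid for $m-1\leq i\leq n$, and so $D_t\geq0$ as before.

\heading 4. The extremal stationary distributions with zero flux\endheading

It remains to prove Theorem 1(b). Once the $J_i$ are known to vanish, this is a
form of de Finetti's theorem for weighted exchangeable sequences, for which see
Lauritzen (1988) and Barber, Cand\`es, Ramdas and Tibshirani (2023). We include a
direct proof. The idea of recovering the parameter $c$ from the configuration far
away is standard in the theory of canonical Gibbs measures (Georgii (1979)).

\demo{Proof of Theorem 1(b)} By Section 2, all the $J_i$ vanish. If an event $G$ of
positive measure is invariant under transpositions of coordinates, then the $J_i$
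of $\mu(\cdot\mid G)$ vanish as well, so this measure is stationary by (2.1). Since
$\mu$ is extremal, every invariant event therefore has measure 0 or 1. In
particular, $\mu$ has a trivial tail $\sigma$-field.

The vanishing of the $J_i$ also says that
$$\mu\{\eta=\xi\text{ on }[m,n]\}\prod_{k=m}^n\pi_k^{-\xi(k)}$$
is unchanged when two adjacent coordinates of $\xi\in\{0,1\}^{[m,n]}$ are exchanged.
It is then unchanged by all permutations of the coordinates. So for $i\neq j$ and
local $h$,
$$\pi_j\int\eta(i)[1-\eta(j)]h(\eta)\,d\mu
=\pi_i\int[1-\eta(i)]\eta(j)h(\eta_{i,j})\,d\mu.\tag 4.1$$

Suppose that (1.2) holds. Taking $h=1$ gives
$$\mu\{\eta(i)=0,\eta(j)=1\}\leq\pi_j/\pi_i,\qquad
\mu\{\eta(i)=1,\eta(j)=0\}\leq\pi_i/\pi_j.$$
For fixed $i$, the first bound is summable over $\{j:\zeta(j)=0\}$ and the second
over $\{j:\zeta(j)=1\}$. By the Borel--Cantelli lemma, almost every $\eta$ that has
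both a hole and a particle differs from $\zeta$ at only finitely many sites. Hence
one of the invariant sets $\{\eta\equiv0\}$, $\{\eta\equiv1\}$, $A_k$ has measure 1.
Any two points of the countable set $A_k$ are connected by finitely many adjacent
transpositions, so the equations $J_i=0$ determine the ratio of their masses. The
measure $\mu_k$ satisfies the same equations. Therefore $\mu=\mu_k$ if
$\mu(A_k)=1$.

Suppose now that (1.2) fails. Choose finite sets $T_n\subset\{j:|j|>n\}$ with
$\sum_{j\in T_n}\alpha_j(1-\alpha_j)\geq n$, and put
$$W_n=\sum_{j\in T_n}\big\{\alpha_j[1-\eta(j)]+(1-\alpha_j)\eta(j)\big\},\qquad
R_n=\frac1{W_n}\sum_{j\in T_n}(1-\alpha_j)\eta(j).$$
Then $0\leq R_n\leq1$ and $W_n\geq n$. Fix $i$ and a local function $g$ that does
not depend on $\eta(i)$. For large $n$ and $j\in T_n$, we have
$g(\eta_{i,j})=g(\eta)$ and $|W_n(\eta_{i,j})-W_n(\eta)|\leq1$, so that
$W_n(\eta)/W_n(\eta_{i,j})$ is within $1/n$ of 1. Apply (4.1) to $h=g/W_n$, multiply
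by $1-\alpha_j$, and sum over $j\in T_n$. Since $(1-\alpha_j)\pi_j=\alpha_j$, the
result is
$$\int g\,\eta(i)(1-R_n)\,d\mu=\pi_i\int g\,[1-\eta(i)]R_n\,d\mu+O(1/n).$$
Pass to a subsequence, not depending on $i$ or $g$, along which $\int R_n\,d\mu$ has
a limit $r$. The tail is trivial and $R_n$ depends only on sites outside $[-n,n]$.
So by the backward martingale theorem, the covariance of $R_n$ with any fixed bounded
function tends to zero. Therefore
$$(1-r)\int g\,\eta(i)\,d\mu=r\pi_i\int g\,[1-\eta(i)]\,d\mu.$$
As $g$ is arbitrary, the conditional probability that $\eta(i)=1$, given all the other
coordinates, is the constant $r\pi_i/(1-r+r\pi_i)$. This holds for every $i$, so
$\mu=\nu^c$ with $c=r/(1-r)\in[0,\infty]$.
\enddemo

\bigskip
\centerline{\bf References}
\medskip

\ref\by A. Asselah\paper Nonreversible stationary measures for exchange processes
\jour Ann. Appl. Probab.\vol 8\pages 1303--1311\yr 1998\endref

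\ref\by R. F. Barber, E. J. Cand\`es, A. Ramdas and R. J. Tibshirani\paper
De Finetti's theorem and related results for infinite weighted exchangeable
sequences\paperinfo arXiv:2304.03927\yr 2023\endref

\ref\by L. Chayes and T. M. Liggett\paper One dimensional nearest neighbor exclusion
processes in inhomogeneous and random environments\paperinfo arXiv:math/0701180
\yr 2007\endref

\ref\by H.-O. Georgii\book Canonical Gibbs Measures\bookinfo Lecture Notes in Math. 760
\publ Springer-Verlag\publaddr Berlin\yr 1979\endref

\ref\by R. Holley\paper Free energy in a Markovian model of a lattice spin system
\jour Comm. Math. Phys.\vol 23\pages 87--99\yr 1971\endref

\ref\by R. A. Holley and D. W. Stroock\paper In one and two dimensions, every
stationary measure for a stochastic Ising model is a Gibbs state
\jour Comm. Math. Phys.\vol 55\pages 37--45\yr 1977\endref

\ref\by P. Jung\paper Extremal reversible measures for the exclusion process
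\jour J. Stat. Phys.\vol 112\pages 165--191\yr 2003\endref

\ref\by S. L. Lauritzen\book Extremal Families and Systems of Sufficient Statistics
\bookinfo Lecture Notes in Statistics 49\publ Springer-Verlag\publaddr New York
\yr 1988\endref

\ref\by T. M. Liggett\paper Coupling the simple exclusion process
\jour Ann. Probab.\vol 4\pages 339--356\yr 1976\endref

\ref\by T. M. Liggett\paper Ergodic theorems for the asymmetric simple exclusion
process II\jour Ann. Probab.\vol 5\pages 795--801\yr 1977\endref

\ref\by T. M. Liggett\book Interacting Particle Systems\publ Springer-Verlag
\publaddr New York\yr 1985\endref

\ref\by J. Schnakenberg\paper Network theory of microscopic and macroscopic behavior
of master equation systems\jour Rev. Mod. Phys.\vol 48\pages 571--585\yr 1976\endref

\enddocument
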